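\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Short proofs for Yule's ``nonsense correlation''\\ of Gaussian random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the two main results of Ernst, Huang and Viens on the empirical correlation $\theta_n$ of two independent Gaussian random walks. The first is an exact formula for the second moment, which we obtain by squaring a one-dimensional integral. The second is convergence to the Wiener correlation $\theta$ at rate $n^{-1}$, in $L^1$ under the natural coupling and hence in Wasserstein distance. We prove $E|\theta_n-\theta|\le 27/n$ for all $n\ge2$, which implies the original bound with its stated constant. The argument uses neither Wiener chaos nor negative moments of the discrete variances. With a different coupling, it also shows that the Wasserstein distance is $O(n^{-3/2})$.
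\end{abstract}

\section{Introduction.}

Our aim is to simplify the proofs of two theorems of Ernst, Huang and Viens \cite{EHV}: their formula for the second moment of the empirical correlation of two Gaussian random walks, and their bound on its distance from the continuous-time limit. We first recall the setting, then explain which steps of the known proofs can be removed.

Let $X_1,X_2,\dots,Y_1,Y_2,\dots$ be independent standard Gaussian variables, and put $S_i=X_1+\dots+X_i$ and $T_i=Y_1+\dots+Y_i$. For $n\ge2$, with $\bar S$ and $\bar T$ the averages of the first $n$ positions, set
\begin{equation}\label{eq:thetan}
\theta_n:=\frac{\sum_{i=1}^n(S_i-\bar S)(T_i-\bar T)}
{\sqrt{\sum_{i=1}^n(S_i-\bar S)^2}\,\sqrt{\sum_{i=1}^n(T_i-\bar T)^2}}.
\end{equation}
Yule \cite{Yule} observed that such correlations are widely dispersed even though the walks are independent. Phillips \cite{Phillips} identified their weak limit $\theta$, the empirical correlation of two independent Wiener processes. Ernst, Shepp and Wyner \cite{ESW} computed the variance of $\theta$, and Ernst, Rogers and Zhou \cite{ERZ} computed higher moments. For finite $n$, Theorem 3 of \cite{EHV} expresses $E\theta_n^2$ as an explicit double integral. Theorem 8 of \cite{EHV} states that $E|\theta_n-\theta|\le C_5/n$ for $n\ge11$ when the walks are sampled from the Wiener processes; the constant $C_5$ is recalled in \eqref{eq:C5}. (We use the numbering of the arXiv version.)

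Two later papers develop the same methods. Ernst and Huang \cite{EH} treat AR(1) processes, computing the relevant determinant through a rank-one perturbation of a tridiagonal matrix. Ernst, Viens and Yan \cite{EVY} find the limit law of the rescaled discretization error from its representation by iterated It\^o integrals.

In \cite{EHV}, the second moment is found by reducing a dense determinant with row and column operations, solving an inhomogeneous recursion, and inserting the second derivative of a trivariate moment generating function (mgf) into a formula from \cite{ERZ}. We write the centering of a walk as a projection, which shows at once that the dense matrix is a multiple of the inverse of the second-difference matrix. Sign symmetry then makes $E\theta_n^2$ a sum of squares of one-dimensional integrals, and partial fractions evaluate the sum. The trivariate mgf is not needed, although we recover it in two lines.

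The proof of the rate in \cite{EHV} represents the empirical variances and covariance in the second Wiener chaos, evaluates their mean square errors by summing polynomials, and bounds the negative moments of the discrete variances uniformly in $n$. We bound the covariance error by conditioning on one path, and a rotation transfers the bound to the variances. Since a geometric mean lies between its two arguments, we only ever divide by the \emph{continuous} variances. The uniform negative moment bound therefore disappears, and with it the dependence of the rate on the determinant calculation.

The tools are classical. The spectrum of the successive-difference form was used by von Neumann \cite{vN}. Computing moments of ratios by Laplace transforms is standard \cite{Cressie,Magnus} and also underlies \cite{EHV,ERZ}. Our integral \eqref{eq:single} is an instance of the representation of the eigenvalues of the spatial sign covariance matrix by D\"urre, Tyler and Vogel \cite{DTV}. Xie and Zhu \cite{XZ} use a factorization like \eqref{eq:squares} for rank correlations. From \cite{EHV} we take the coupling and the splitting \eqref{eq:split}. That paper also remarks informally that polarization should make the three mean square errors comparable.

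Section \ref{sec:notation} fixes notation, and Section \ref{sec:mgf} diagonalizes the problem. The second moment formula is Theorem \ref{thm:moment} in Section \ref{sec:moment}, and the rate is Theorem \ref{thm:rate} in Section \ref{sec:rate}. Section \ref{sec:future} states a remaining question. The Appendix converts our formulas to the notation of \cite{EHV}. No result of the papers above is assumed in the proofs.

\section{Notation.}\label{sec:notation}

Fix $n\ge2$. Let $Z_{12}:=\frac1n\sum_{i=1}^n(S_i-\bar S)(T_i-\bar T)$, and let $Z_{11}$ and $Z_{22}$ be the corresponding empirical variances of $S=(S_1,\dots,S_n)^\intercal$ and $T=(T_1,\dots,T_n)^\intercal$. Thus $\theta_n=Z_{12}/\sqrt{Z_{11}Z_{22}}$.

Let $\Delta$ be the $(n-1)\times n$ difference matrix, $(\Delta w)_j=w_{j+1}-w_j$. Its kernel consists of the constant vectors, so it has rank $n-1$ and $L:=\Delta\Delta^\intercal$ is positive definite. The matrix $L$ is tridiagonal, with $2$ on the diagonal and $-1$ next to it. We denote its eigenvalues by $\mu_1\le\dots\le\mu_{n-1}$ and put
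\[
p_n(s):=\det(L+sI)=\prod_{j=1}^{n-1}(\mu_j+s),\qquad
g_n(s):=\frac{p_n'(s)}{p_n(s)}=\sum_{j=1}^{n-1}\frac1{\mu_j+s}.
\]

\section{The joint moment generating function.}\label{sec:mgf}

The following lemma contains all the linear algebra we need.

\begin{lemma}\label{lem:diag}
{\rm (a)} There are independent variables $x_j,y_j\sim\mathcal N(0,1/\mu_j)$, $1\le j\le n-1$, such that $(nZ_{11},nZ_{12},nZ_{22})=(|x|^2,\,x\cdot y,\,|y|^2)$.

{\rm (b)} We have $p_n(0)=n$, and for $s=2\cosh u-2$ with $\sinh u\neq0$,
\begin{equation}\label{eq:p}
p_n(s)=\frac{\sinh nu}{\sinh u}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Subtracting the mean is the orthogonal projection onto $(\ker\Delta)^\perp$, whose matrix is $\Delta^\intercal L^{-1}\Delta$. Hence $nZ_{12}=(\Delta S)^\intercal L^{-1}(\Delta T)$, and likewise for $Z_{11}$ and $Z_{22}$. The increments $\Delta S$ and $\Delta T$ are independent standard Gaussian vectors. Take $x$ and $y$ to be the coordinates of $L^{-1/2}\Delta S$ and $L^{-1/2}\Delta T$ in an orthonormal eigenbasis of $L$.

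(b) Expanding along the first row gives $p_{n+1}=(s+2)p_n-p_{n-1}$, with $p_0=0$ and $p_1=1$. This recursion is solved by $\sinh nu/\sinh u$, and by $n$ when $s=0$.
\end{proof}

In particular, for $s\ge0$,
\begin{equation}\label{eq:laplace}
E\,e^{-s|x|^2/2}=\prod_{j=1}^{n-1}\sqrt{\frac{\mu_j}{\mu_j+s}}=\sqrt{\frac n{p_n(s)}}.
\end{equation}
The joint mgf follows immediately. We record it for completeness and do not use it later.

\begin{theorem}\label{thm:mgf}
If the matrix $\left(\begin{smallmatrix}s_{11}&s_{12}\\ s_{12}&s_{22}\end{smallmatrix}\right)$ has eigenvalues $\sigma_1,\sigma_2\ge0$, then
\[
E\exp\Big\{-\tfrac12\big(s_{11}Z_{11}+2s_{12}Z_{12}+s_{22}Z_{22}\big)\Big\}
=\frac{n}{\sqrt{p_n(\sigma_1/n)\,p_n(\sigma_2/n)}}.
\]
\end{theorem}

\begin{proof}
Rotating every pair $(x_j,y_j)$ through the same angle preserves the joint law. So, as in \cite{ERZ}, we may take the matrix to be diagonal. Now apply \eqref{eq:laplace} to $x$ and to $y$.
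\end{proof}

Together with \eqref{eq:p}, this gives Lemma 1 and Theorem 2 of \cite{EHV}, where $K_n=L^{-1}/n$ and $d_n(\lambda)=p_n(-\lambda/n)/n$.

\section{The second moment of $\theta_n$.}\label{sec:moment}

\begin{theorem}\label{thm:moment}
For every $n\ge2$,
\begin{equation}\label{eq:moment}
E\theta_n^2=\frac n4\int_0^\infty\!\!\int_0^\infty
\frac{g_n(t)-g_n(s)}{s-t}\,\frac{ds\,dt}{\sqrt{p_n(s)\,p_n(t)}},
\end{equation}
where, for $s=2\cosh u-2$ and $u>0$,
\begin{equation}\label{eq:g}
p_n(s)=\frac{\sinh nu}{\sinh u},\qquad g_n(s)=\frac{n\coth nu-\coth u}{2\sinh u}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:diag}, $\theta_n=\sum_j x_jy_j/(|x||y|)$. The cross terms in its square have mean zero by the symmetry $x_j\mapsto-x_j$. Since $y$ is an independent copy of $x$,
\begin{equation}\label{eq:squares}
E\theta_n^2=\sum_{j=1}^{n-1}\bigg(E\,\frac{x_j^2}{|x|^2}\bigg)^2.
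\end{equation}
Write $|x|^{-2}=\frac12\int_0^\infty e^{-s|x|^2/2}\,ds$. The weight $e^{-s|x|^2/2}$ has mean \eqref{eq:laplace}, and after normalization it turns the law of $x_j$ into $\mathcal N(0,1/(\mu_j+s))$. By Tonelli's theorem,
\begin{equation}\label{eq:single}
E\,\frac{x_j^2}{|x|^2}=\frac{\sqrt n}2\int_0^\infty\frac{ds}{(\mu_j+s)\sqrt{p_n(s)}}.
\end{equation}
Write the square of \eqref{eq:single} as a double integral and sum over $j$, using
\[
\sum_{j=1}^{n-1}\frac1{(\mu_j+s)(\mu_j+t)}=\frac{g_n(t)-g_n(s)}{s-t}\qquad(s\neq t).
\]
This proves \eqref{eq:moment}. Logarithmic differentiation of \eqref{eq:p} gives \eqref{eq:g}.
\end{proof}

Theorem 3 of \cite{EHV} is \eqref{eq:moment} written out in the variables $s_{11}=ns$ and $s_{22}=nt$. Appendix \ref{app:formula} carries out the substitution.

\section{Convergence in Wasserstein distance.}\label{sec:rate}

The Wasserstein distance $d_W(\theta_n,\theta)$ is the supremum of $|Ef(\theta_n)-Ef(\theta)|$ over $1$-Lipschitz functions $f$. It is at most $E|\theta_n-\theta|$ under any coupling.

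\subsection{The coupling.}\label{sec:coupling}

Let $W_1,W_2$ be independent Wiener processes on $[0,1]$, and realize the walks as $S_i=\sqrt n\,W_1(i/n)$ and $T_i=\sqrt n\,W_2(i/n)$. Let $U,V,U_n,V_n$ be obtained from the functions
\[
W_1(t),\qquad W_2(t),\qquad W_1(\lceil nt\rceil/n),\qquad W_2(\lceil nt\rceil/n),
\]
respectively, by subtracting their integrals over $[0,1]$. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2[0,1]$, put
\begin{align*}
A&=\langle U,V\rangle, & B&=\langle U,U\rangle, & C&=\langle V,V\rangle,\\
A_n&=\langle U_n,V_n\rangle, & B_n&=\langle U_n,U_n\rangle, & C_n&=\langle V_n,V_n\rangle.
\end{align*}
Then $\theta_n=A_n/\sqrt{B_nC_n}$, and by definition $\theta=A/\sqrt{BC}$. These are the same six variables that \cite{EHV} writes as iterated integrals (Appendix \ref{app:coupling}). Below, $\|\cdot\|_2$ denotes the $L^2$ norm of a random variable.

\subsection{Estimates for the variances and the covariance.}

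Since $B=\frac12\iint(W_1(s)-W_1(t))^2\,ds\,dt$, and similarly for $B_n$,
\begin{equation}\label{eq:means}
EB=\frac12\int_0^1\!\!\int_0^1|s-t|\,ds\,dt=\frac16,\qquad
EB_n=\frac1{2n^3}\sum_{i,j=1}^n|i-j|=\frac16-\frac1{6n^2}.
\end{equation}

\begin{proposition}\label{prop:L2}
For $n\ge2$,
\[
E(A_n-A)^2\le\frac5{18n^2},\qquad E(B_n-B)^2=E(C_n-C)^2\le\frac9{16n^2}.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon_i(t)=W_i(\lceil nt\rceil/n)-W_i(t)$. Since $U$ and $V_n$ integrate to zero,
\begin{equation}\label{eq:Adiff}
A_n-A=\langle\varepsilon_1,V_n\rangle+\langle\varepsilon_2,U\rangle.
\end{equation}
The restrictions of $\varepsilon_i$ to the $n$ grid intervals are independent Wiener processes run backwards. On each interval the covariance kernel has $L^2$ norm
$\big(\int_0^{1/n}\!\int_0^{1/n}\min(s,t)^2\,ds\,dt\big)^{1/2}=1/(\sqrt6\,n^2)$.
Applying Cauchy--Schwarz on each interval and summing, we get
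\[
E\langle\varepsilon_i,h\rangle^2\le\frac{\langle h,h\rangle}{\sqrt6\,n^2}
\qquad\text{for every fixed }h\in L^2[0,1].
\]
In each term of \eqref{eq:Adiff} the two factors are independent. Conditioning on the second factor and using \eqref{eq:means}, each term has second moment at most $1/(6\sqrt6\,n^2)$. Hence $E(A_n-A)^2\le4/(6\sqrt6\,n^2)\le5/(18n^2)$.

Next, let $D$ be the symmetric bilinear form on paths given by the discrete empirical covariance minus the continuous one, so that $A_n-A=D(W_1,W_2)$. Then
\[
(B_n-B)-(C_n-C)=D(W_1,W_1)-D(W_2,W_2)
=2D\Big(\frac{W_1+W_2}{\sqrt2},\frac{W_1-W_2}{\sqrt2}\Big).
\]
The left side is a difference of two independent copies of $B_n-B$. By rotation invariance, the right side has the law of $2(A_n-A)$. Thus $\operatorname{Var}(B_n-B)=2E(A_n-A)^2$, and by \eqref{eq:means},
\[
E(B_n-B)^2\le\frac5{9n^2}+\frac1{36n^4}\le\frac9{16n^2}.\qedhere
\]
\end{proof}

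Put $\kappa_m:=EB^{-m}$. The rate $n^{-1}$ requires only that $\kappa_2$ be finite. The numerical values below serve to make the constant explicit and to compare it with that of \cite{EHV}.

\begin{lemma}\label{lem:neg}
We have $10<\kappa_1<12$, $\kappa_2<187$ and $\kappa_3>4600$.
\end{lemma}

\begin{proof}
We use the classical cosine expansion of $U$. Integration by parts shows that
\[
\xi_k:=k\pi\int_0^1U(t)\sqrt2\cos(k\pi t)\,dt=-\int_0^1\sqrt2\sin(k\pi t)\,dW_1(t),\qquad k\ge1,
\]
are independent standard Gaussians. Parseval's identity gives $B=\sum_k\xi_k^2/(k\pi)^2$. By Euler's product and the binomial series, for $z>0$,
\[
Ee^{-z^2B/2}=\sqrt{\frac z{\sinh z}}=\sqrt{2z}\,\sum_{k\ge0}a_ke^{-(4k+1)z/2},
\qquad a_k=4^{-k}\binom{2k}k\le1.
\]
Multiply by $z^{2m-1}/(2^{m-1}(m-1)!)$ and integrate over $z>0$ to obtain
\[
\kappa_m=\frac{2^{m+2}\,\Gamma(2m+\frac12)}{(m-1)!}\sum_{k\ge0}\frac{a_k}{(4k+1)^{2m+1/2}}.
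\]
The sum lies between $1$ and $1+4^{-2m-1/2}\sum_{k\ge1}k^{-2}<1+16^{-m}$. For $m=1,2,3$ the factor in front is $6\sqrt\pi$, $105\sqrt\pi$ and $10395\sqrt\pi/4$, respectively. The bounds follow.
\end{proof}

\subsection{Bounding the Wasserstein distance.}

The last ingredient is an inequality in which only the limiting variances appear as denominators.

\begin{lemma}\label{lem:ratio}
Let $A',B',C'$ be random variables on the same space as $W_1,W_2$, with $B',C'>0$ and $|A'|\le\sqrt{B'C'}$ almost surely. Then $\theta':=A'/\sqrt{B'C'}$ satisfies
\[
E|\theta'-\theta|\le\kappa_1\|A'-A\|_2+\sqrt{\kappa_2}\,\big(\|B'-B\|_2+\|C'-C\|_2\big).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:split}
\theta'-\theta=\frac{A'-A}{\sqrt{BC}}+\theta'\bigg(1-\sqrt{\frac{B'}B\cdot\frac{C'}C}\,\bigg).
\end{equation}
The last square root lies between $B'/B$ and $C'/C$, and $|\theta'|\le1$. Therefore
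\[
|\theta'-\theta|\le\frac{|A'-A|}{\sqrt{BC}}+\frac{|B'-B|}B+\frac{|C'-C|}C.
\]
Apply Cauchy--Schwarz to each term, recalling that $C$ is an independent copy of $B$.
\end{proof}

\begin{theorem}\label{thm:rate}
For every $n\ge2$,
\[
d_W(\theta_n,\theta)\le E\left|\frac{A_n}{\sqrt{B_nC_n}}-\frac A{\sqrt{BC}}\right|\le\frac{27}n.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:ratio} to $(A_n,B_n,C_n)$. By Proposition \ref{prop:L2} and Lemma \ref{lem:neg},
\[
n\,E|\theta_n-\theta|\le12\sqrt{5/18}+\tfrac32\sqrt{187}<27.\qedhere
\]
\end{proof}

Theorem 8 of \cite{EHV} is this statement for $n\ge11$, with $27$ replaced by
\begin{equation}\label{eq:C5}
C_5=\frac R{12}\Big(\frac R{132}+2\Big)+\frac{\kappa_1}6\sqrt{\frac52},
\qquad R=\sqrt{\frac52\Big(\kappa_3+\sup_{n\ge11}EB_n^{-1}\Big)}.
\end{equation}
Lemma \ref{lem:neg} gives $R>107$ and $\kappa_1>10$, so the two terms of $C_5$ exceed $25$ and $2$. Hence Theorem \ref{thm:rate} implies that result, constant included.

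\subsection{A second coupling.}

The proofs of the main theorems are now complete. We add one by-product. It is suggested in \cite[Section 5.1]{EHV} that the Wasserstein rate $n^{-1}$ is sharp, and Lemma \ref{lem:ratio} shows that it is not.

\begin{corollary}\label{cor:fast}
For every $n\ge2$, $d_W(\theta_n,\theta)\le15\,n^{-3/2}$.
\end{corollary}

\begin{proof}
Taking $u=ik\pi/n$ in \eqref{eq:p} shows that $\mu_k=4\sin^2(k\pi/(2n))$. Put $\lambda_k=(k\pi)^{-2}$, and put $\lambda_k'=1/(n^2\mu_k)$ for $k<n$ and $\lambda_k'=0$ for $k\ge n$. With $\xi_k$ as in Lemma \ref{lem:neg}, and $\eta_k$ defined in the same way from $V$, we have $(A,B,C)=\sum_k\lambda_k(\xi_k\eta_k,\xi_k^2,\eta_k^2)$. Define $(A',B',C')$ by the same sum with weights $\lambda_k'$. By Lemma \ref{lem:diag}(a), it has the law of $(A_n,B_n,C_n)$.

On $(0,\pi/2)$, the inequalities $\sin z\le z\le\tan z$ give $0\le\sin^{-2}z-z^{-2}\le1$. Thus $|\lambda_k'-\lambda_k|\le1/(4n^2)$ for $k<n$, and the same holds trivially for $k=n$. Consequently
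\[
E(A'-A)^2=\sum_{k\ge1}(\lambda_k'-\lambda_k)^2\le\frac1{16n^3}+\frac1{3\pi^4n^3}<\frac1{15n^3}.
\]
By \eqref{eq:means}, $E(B'-B)^2=2\sum_k(\lambda_k'-\lambda_k)^2+1/(36n^4)<1/(6n^3)$, and likewise for $C'-C$. Lemmas \ref{lem:neg} and \ref{lem:ratio} finish the proof, because $12/\sqrt{15}+2\sqrt{187/6}<15$.
\end{proof}

\section{Future work.}\label{sec:future}

We have not determined the exact order of $d_W(\theta_n,\theta)$. The values in Table 1 of \cite{EHV} are consistent with $E\theta_n^2-E\theta^2\approx2.4\,n^{-2}$, which suggests the order $n^{-2}$. Closing the gap between this numerical evidence and Corollary \ref{cor:fast} is a natural next step.

\appendix
\section{Appendix.}

Here we check that Theorems \ref{thm:moment} and \ref{thm:rate} concern exactly the expressions printed in \cite{EHV}.

\subsection{The expanded form of Theorem \ref{thm:moment}.}\label{app:formula}

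Let $f(\lambda)=\big(\lambda+2+\sqrt{(\lambda+2)^2-4}\big)/2$. For $i=1,2$, abbreviate
\[
f_i=f(s_{ii}/n),\qquad r_i=\sqrt{s_{ii}^2+4ns_{ii}},\qquad q_i=f_i^n-f_i^{-n}.
\]
The formula of \cite[Theorem 3]{EHV} is
\begin{equation}\label{eq:long}
E\theta_n^2=\frac14\int_0^\infty\!\!\int_0^\infty
\left[\frac{N_1}{(r_1r_2)^{1/2}(q_1q_2)^{3/2}}-\frac{N_2}{(r_1r_2)^{3/2}(q_1q_2)^{1/2}}\right]ds_{11}\,ds_{22},
\end{equation}
where $N_2=(s_{11}+2n)(s_{22}+2n)+4n^2$ and
\begin{align*}
N_1={}&\frac{n(s_{11}+s_{22}+4n)}{r_1+r_2}\big[(f_1f_2)^n-(f_1f_2)^{-n}\big]\\
&+\frac{r_1+r_2+s_{11}+s_{22}+4n}2\cdot\frac{(f_1/f_2)^n-(f_2/f_1)^n}{f_1-f_2}.
\end{align*}
The arXiv version prints the two terms of \eqref{eq:long} as separate integrals. They must be read under one integral sign, since the second term is of order $1/s_{11}$ near $s_{11}=0$ and is not integrable by itself.

To obtain \eqref{eq:long} from \eqref{eq:moment}, put $s_{11}/n=s=2\cosh u-2$ and $s_{22}/n=t=2\cosh v-2$. Then $f_1=e^u$, $r_1=2n\sinh u$, $q_1=2\sinh nu$ and $p_n(s)=nq_1/r_1$, and similarly for the second variable. Hence
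\begin{equation}\label{eq:measure}
\frac{n\,ds\,dt}{\sqrt{p_n(s)p_n(t)}}=\frac1{n^2}\sqrt{\frac{r_1r_2}{q_1q_2}}\;ds_{11}\,ds_{22}.
\end{equation}
Moreover $N_2=4n^2(1+\cosh u\cosh v)$ and $N_1=2nH$, where
\[
H=\coth\tfrac{u+v}2\,\sinh n(u+v)+\coth\tfrac{u-v}2\,\sinh n(u-v).
\]
Since $\coth\frac{u\pm v}2=(\sinh u\mp\sinh v)/(\cosh u-\cosh v)$, the addition formula gives
\[
(\cosh u-\cosh v)H=2(\sinh u\sinh nu\cosh nv-\sinh v\sinh nv\cosh nu).
\]
As $s-t=2(\cosh u-\cosh v)$, the two terms of $g_n$ in \eqref{eq:g} therefore have the divided differences
\begin{align*}
\frac1{s-t}\left(\frac{n\coth nv}{2\sinh v}-\frac{n\coth nu}{2\sinh u}\right)
&=\frac{nH}{8\sinh u\sinh v\sinh nu\sinh nv}=\frac{n^2N_1}{r_1r_2q_1q_2},\\
\frac1{s-t}\left(\frac{\cosh v}{2\sinh^2v}-\frac{\cosh u}{2\sinh^2u}\right)
&=\frac{1+\cosh u\cosh v}{4\sinh^2u\sinh^2v}=\frac{n^2N_2}{(r_1r_2)^2}.
\end{align*}
Subtracting the second line from the first and multiplying by \eqref{eq:measure} turns \eqref{eq:moment} into \eqref{eq:long}.

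\subsection{The variables in Theorem \ref{thm:rate}.}\label{app:coupling}

Put $k_r(s)=\mathbf 1_{\{s<r\}}-(1-s)$ and $\underline s=(\lceil ns\rceil-1)/n$. Then
\[
U(r)=\int_0^1k_r(s)\,dW_1(s),\qquad U_n(r)=\int_0^1k_r(\underline s)\,dW_1(s),
\]
and similarly for $V$ and $V_n$. Also $\int_0^1k_r(s)k_r(t)\,dr=\min(s,t)-st=:M(s,t)$. Apply It\^o's product rule to $U(r)V(r)$ and $U(r)^2$, and integrate over $r$. The kernels are bounded, so the order of integration may be exchanged, giving
\begin{align*}
A&=\int_0^1\!\!\int_0^tM(s,t)\,\big(dW_1(s)\,dW_2(t)+dW_2(s)\,dW_1(t)\big),\\
B&=2\int_0^1\!\!\int_0^tM(s,t)\,dW_1(s)\,dW_1(t)+\int_0^1M(t,t)\,dt.
\end{align*}
The formula for $C$ has $W_2$ in place of $W_1$, and those for $A_n,B_n,C_n$ have the kernel $M(\underline s,\underline t)$. These are the definitions in \cite[Section 5.1]{EHV}.

\end{document}
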